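\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\CZ}{\operatorname{CZ}}
\newcommand{\ind}{\operatorname{ind}}

\title{$S^1$-equivariant contact homology for weakly convex contact forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hutchings and Nelson constructed $S^1$-equivariant contact homology over $\Z$ for contact forms without contractible Reeb orbits. They identified its tensor product with $\Q$ with cylindrical contact homology under a transversality hypothesis. In every dimension, we remove the transversality hypothesis and allow contractible orbits of positive degree, provided that the count of rigid planes vanishes. In dimension three we obtain the invariant integral lift that they announced for dynamically convex forms, and extend it to unobstructed weakly convex forms. No obstruction bundle gluing is used.
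\end{abstract}

\tableofcontents

\section{Introduction and statement of results}

Let $(Y,\xi)$ be a closed cooriented contact manifold of dimension $2n-1\ge3$. When $\xi$ has a nondegenerate hypertight contact form, Hutchings and Nelson \cite{HN3} define integral invariants $NCH_*(Y,\xi)$ and $CH^{S^1}_*(Y,\xi)$. They prove that $CH_*^{S^1}\otimes\Q$ is the cylindrical contact homology of \cite{EGH}, provided that an ``admissible'' almost complex structure exists.

Hypertightness excludes even the standard sphere, and admissibility is generic only in dimension three. An extension to dynamically convex forms in dimension three, using obstruction bundle gluing, is announced in \cite{HN3}. To our knowledge it has not appeared. In this paper we weaken the first hypothesis and remove the second, in all dimensions.

\subsection{Contact preliminaries}

We follow the notation of \cite{HN3}. The period of a Reeb orbit $\gamma$ is $T(\gamma)$ and its multiplicity is $d(\gamma)$. If $\gamma$ is contractible and $c_1(\xi)|_{\pi_2(Y)}=0$, its \emph{degree} is $|\gamma|=\CZ(\gamma)+n-3$.

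\begin{definition}
A nondegenerate contact form $\lambda$ is \emph{weakly convex} if it is hypertight, or if $c_1(\xi)|_{\pi_2(Y)}=0$ and every contractible orbit has degree at least $1$. It is \emph{weakly convex up to $L$} if this holds for the orbits of period at most $L$.

A weakly convex form is \emph{unobstructed} if the differential of Pardon's contact dg-algebra \cite{P} has no constant term. The linear part of the differential then has square zero, and we denote its homology by $CH^{\rm cyl}_*(Y,\lambda)$.
\end{definition}

The constant term counts planes asymptotic to orbits of degree $1$. It therefore vanishes if there are no such orbits, for example if $\lambda$ is hypertight or dynamically convex. It also vanishes for every weakly convex form on the standard sphere, because the augmentation given by the ball is zero on all generators.

Let $J$ be a $\lambda$-compatible almost complex structure on $\R\times Y$. A \emph{building} will mean a genus zero $J$-holomorphic building with exactly one positive end, and its \emph{action} is the period at that end. A \emph{cap} is a building with no negative ends. The index of a cap is the degree of its positive orbit.

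\begin{definition}
We call $J$ \emph{unobstructed up to $L$} if every cap of index $1$ and action at most $L$ is a single regular somewhere injective plane, and the signed count of these planes at each good orbit is zero.

We call $J$ \emph{$1$-regular up to $L$} if, in addition, every building with exactly one negative end, index at most $1$ and action at most $L$ is a trivial cylinder or a single regular cylinder of index $1$. We omit ``up to $L$'' when $L=\infty$.
\end{definition}

For hypertight forms, admissibility \cite[\S5.1]{HN3} implies $1$-regularity. The latter imposes nothing on curves of index $2$.

If $J$ is $1$-regular, let $CC^\Z_*(\lambda)$ be the free $\Z$-module on the good orbits, and define
\[
\delta\kappa(\alpha)=\sum_{\beta\ \rm good}\ \sum_{u\in\M^J_1(\alpha,\beta)}\epsilon(u)\frac{d(\alpha)}{d(u)}\,\beta .
\]
Here $\M_1^J(\alpha,\beta)$ is the finite set of index $1$ cylinders modulo translation, $\epsilon(u)$ is the sign of $u$, and $d(u)$ is its covering multiplicity. When $(\delta\kappa)^2=0$, the rational homology is denoted by $CH_*^{EGH}(Y,\lambda;J)$.

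\subsection{Main results}

In the following statements, $\lambda$ is an unobstructed weakly convex contact form for $\xi$.

\begin{theorem}\label{thm:inv}
The construction in \S\ref{sec:hom} gives $\Z$-modules $CH_*^{S^1}(Y,\xi)$ and $NCH_*(Y,\xi)$ which, up to canonical isomorphism, depend only on $(Y,\xi)$. If $\lambda$ is hypertight, they are canonically isomorphic to the groups defined from $\lambda$ in \cite{HN3}.
\end{theorem}

\begin{theorem}\label{thm:virtual}
In every dimension, and with no transversality hypothesis,
\[
CH_*^{S^1}(Y,\xi)\otimes\Q\simeq CH_*^{\rm cyl}(Y,\lambda).
\]
\end{theorem}

When cylinders can be counted directly, the comparison is canonical and is defined over $\Z$.

\begin{theorem}\label{thm:egh}
If $J$ is $1$-regular, then $(\delta\kappa)^2=0$. Moreover there is a canonical map
\[
CH_*^{S^1}(Y,\xi)\longrightarrow H_*(CC^\Z(\lambda),\delta\kappa)
\]
which becomes an isomorphism after tensoring with $\Q$.
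\end{theorem}

\begin{theorem}\label{thm:exist}
\begin{itemize}
\item[(a)] If $\dim Y=3$, then a generic $\lambda$-compatible $J$ is $1$-regular.
\item[(b)] In any dimension, let $\varepsilon>0$ and suppose that $L$ is not a period of $\lambda$. Then there is a nondegenerate form $\lambda'$, weakly convex up to $L$, with $e^{-\varepsilon}\lambda<\lambda'<e^\varepsilon\lambda$, such that a generic $\lambda'$-compatible $J$ is $1$-regular up to $L$. Each period of $\lambda'$ that is at most $L$ is within a factor $e^\varepsilon$ of a period of $\lambda$.
\end{itemize}
\end{theorem}

\begin{corollary}
If $\dim Y=3$ and $J$ is generic, then $CH^{EGH}_*(Y,\lambda;J)$ is defined and is canonically isomorphic to $CH^{S^1}_*(Y,\xi)\otimes\Q$. In particular, the cylindrical contact homology of a dynamically convex form has an integral lift which depends only on $\xi$.
\end{corollary}

All maps respect the gradings and the splitting by free homotopy classes described in \cite[\S1.6]{HN3}. If there are no orbits of degree $1$, virtual techniques enter only in Theorem~\ref{thm:virtual}. We do not show that the isomorphism in that theorem is canonical. We also do not treat contractible orbits of degree at most $0$, although \cite{EGH} allows degrees at most $-2$.

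\subsection{Relation with other approaches}

When all contractible orbits have degree at least $2$, Bourgeois and Oancea \cite[\S4.1.2]{BO3} defined an invariant using equivariant Floer homology in the symplectization. Our groups are a Morse-Bott version of theirs, and the neck-stretching proof of invariance follows them and \cite[\S9.5]{CO}. Their comparison with cylindrical contact homology requires transversality which often fails for every $J$, even in dimension three \cite[\S1]{HN1}.

Our comparison map counts Floer cylinders whose negative end escapes to a Reeb orbit. Mixed curves running in the opposite direction appear in \cite{BO1}. The useful feature of our map is that its chain map equation involves only buildings of index at most $1$. Thus the nontransverse buildings of index $2$ never have to be glued.

In dimension three, $(\delta\kappa)^2=0$ was proved for dynamically convex forms in \cite{HN1}. It was proved for weakly convex forms in \cite{OS}, assuming that the orbits of Conley-Zehnder index $2$ and $3$ are embedded and that rigid planes occur in opposite pairs. Rational invariance follows from \cite{P}, and in the hypertight three-dimensional case from \cite{BH}. Chanda \cite{Chanda} showed that the integral homology of $\delta\kappa$, with its splitting by homotopy classes, is not invariant. So the map in Theorem~\ref{thm:egh} cannot always be an isomorphism over $\Z$.

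Theorem~\ref{thm:exist}(b) builds on the idea of Bao and Honda \cite{BH} of altering short orbits at the price of creating longer ones. They make the orbits hyperbolic in dimension three, while we make them as elliptic as possible. The treatment of covers by twisted operators follows \cite{GW,W2}. The algebra in \S\ref{sec:virtual} is a filtered form of the Whitehead theorem used by Chaidez \cite{Chaidez}.

\subsection{The plan}

Sections \ref{sec:mod} and \ref{sec:hom} construct the invariants, and \S\ref{sec:comp} constructs the comparison map. In \S\ref{sec:exist}, which is independent of these sections, we prove Theorem~\ref{thm:exist}. Theorem~\ref{thm:virtual} is proved in \S\ref{sec:virtual}.

Like \cite{HN3}, we take as known the standard transversality theory, SFT compactness \cite{BEHWZ,CM}, and the gluing of regular curves with coherent orientations \cite{BM,BO2}. We also use \cite[Thm.~1.1]{HN2}: a Morse-Bott system has a cascade homology, morphisms induce maps on it, and these maps respect composition and homotopy.

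\section{Moduli spaces}\label{sec:mod}

\subsection{Definitions}

Let $(S,\theta)$ be the symplectization of $(Y,\xi)$. A contact form $\mu$ identifies $S$ with $(0,\infty)\times Y$ so that $\theta=\rho_\mu\mu$. We use the conventions
\[
d\theta(\cdot,X_H)=dH,\qquad \A_H(x)=\int x^*\theta-\int H(x)\,dt.
\]

A \emph{profile of slope $a$} is a smooth nondecreasing function $h$ with the following shape. It vanishes on $(0,\rho_0]$, has $h''>0$ on $(\rho_0,\rho_1)$, and has $h'=a$ on $[\rho_1,\rho_2]$. It is concave on $[\rho_2,\infty)$ and eventually constant.

Let $\mathcal H$ be the set of Hamiltonians $H=h(\rho_\mu)$ such that $\mu$ is nondegenerate, $a$ is not a period of $\mu$, and all $1$-periodic orbits in $\{\rho_\mu\ge\rho_2\}$ have negative action. The last condition holds if $\rho_2$ is large and $h$ is constant beyond $\rho_2+1$. The orbits of positive action then form one Morse-Bott circle $x_\alpha$ for each Reeb orbit $\alpha$ of $\mu$ with $T(\alpha)<a$. The action of $x_\alpha$ is a strictly increasing function of $T(\alpha)$, and is less than $\rho_1a$. Write $H\prec H'$ if $H<H'$ on the support of $H$. This relation makes $\mathcal H$ a directed set.

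As in \cite[\S4.1]{HN3}, take the standard perfect Morse function on $BS^1$, with critical point $z_k$ of index $2k$, and lift its gradient to $ES^1$. A family indexed by $(t,z)\in S^1\times ES^1$ is \emph{equivariant} if it is invariant under the diagonal circle action.

An \emph{end} is a pair $e=(\lambda,\fJ)$, where $\fJ$ is an equivariant family of $\lambda$-compatible almost complex structures. We require either that $\fJ$ is constant, or that $\lambda$ is hypertight and $\fJ$ is generic in the sense of \cite{HN3}. Write $r=\log\rho_\lambda$.

A \emph{datum} with end $e$ is a pair $(H,J)$, where $H\in\mathcal H$ and $J$ is an equivariant family of $d\theta$-compatible structures equal to $\fJ$ outside a compact set. A \emph{floor} for the datum is a number $r_0$ such that $H=0$ and $J=\fJ$ on $\{r\le r_0\}$.

We consider pairs $(\eta,u)$, where $\eta$ is a flow line in $ES^1$ lying over $z_k$ at $+\infty$ and over $z_j$ at $-\infty$, and $u:\R\times S^1\to S$ solves
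\begin{equation}\label{eq:floer}
\partial_su+J_{t,\eta(s)}(\partial_tu-X_H)=0
\end{equation}
and converges to an orbit in $x_\alpha$ as $s\to+\infty$. Dividing by $\R\times S^1$ gives two kinds of moduli space:
\begin{itemize}
\item $\M((x_\alpha,k),(x_\beta,j))$, where $u$ converges to an orbit in $x_\beta$ as $s\to-\infty$;
\item $\Phi((x_\alpha,k),(\beta,j))$, where $r\circ u\to-\infty$ as $s\to-\infty$ and $u$ is asymptotic there to a Reeb orbit $\beta$ of $\lambda$.
\end{itemize}
Their expected dimensions, indicated by subscripts, are $d$ and $d+1$ respectively, where
\[
d=\CZ(\alpha)-\CZ(\beta)+2c_1(u^*TS)+2(k-j).
\]
Both have evaluation maps $e_\pm$ to circles, as in \cite[\S4.1]{HN3}.

If $H\prec H'$ or $H=H'$, we also use homotopies of data $(H_s,J_s)$ with fixed end, running from $H$ at $s=+\infty$ to $H'$ at $s=-\infty$. We require that $\partial_sH_s\le0$, that $H_s$ vanishes below a common floor, and that $H_s$ is constant above a common level. Their solutions, divided only by $S^1$, form the \emph{continuation spaces}.

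Finally, we allow $u$ to have finitely many interior punctures, at which it is negatively asymptotic to contractible Reeb orbits of $\lambda$.

The function $\A_{H_s}(u(s,\cdot))$ is nondecreasing in $s$, and it tends to zero at a negative Reeb end. Hence it is always positive, and the energy of $u$ is at most $\A_H(x_\alpha)$. By Stokes' theorem, the $d\theta$-area of $u$ below the floor is at least $e^{r_0}\sum T(\gamma)$, where the sum runs over all negative Reeb ends and punctures. Therefore
\begin{equation}\label{eq:bound}
\sum T(\gamma)\le e^{-r_0}\A_H(x_\alpha).
\end{equation}
For a given datum or homotopy, fix $L$ larger than the right side for every $\alpha$. We always assume that $\lambda$ is weakly convex up to $L$.

\subsection{Compactness}

\begin{proposition}\label{prop:compact}
A sequence of solutions with fixed positive limit has a subsequence converging to a chain of possibly punctured solutions. Consecutive pieces meet at circles of positive action, and each puncture is filled by a cap. For solutions with a negative Reeb end at $\beta$, the chain ends at a Reeb orbit $\beta'$ and is followed by a possibly trivial configuration in the symplectization from $\beta'$ to $\beta$.
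\end{proposition}

When $\fJ$ is constant, this last configuration is a building with one negative end, together with a broken flow line in $ES^1$. When $\lambda$ is hypertight, it is a broken trajectory in the sense of \cite[\S4.1]{HN3}.

\begin{proof}
For large $r$ the function $r\circ u$ is subharmonic, so the solutions are uniformly bounded above. Below the floor they are holomorphic, and the area estimate used for \eqref{eq:bound} bounds their Hofer energy. We can therefore combine Floer compactness with SFT compactness below the floor, as in \cite{BO1,BO3}. Exactness rules out spheres, and also planes whose only end is negative. Thus all bubbles belong to caps in the lower levels.

It remains to exclude breaking at action zero. If the negative limit is $x_\beta$, every loop $u(s,\cdot)$ has action at least that of $x_\beta$. This excludes such breaking, and also prevents an essential loop of the cylinder from escaping to $r=-\infty$.

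If the negative limit is a Reeb orbit $\beta$, suppose that loops $u_\nu(s_\nu,\cdot)$ converge to an orbit of action zero. Then the energy on $\{s\le s_\nu\}$ tends to zero. But if $c<r_0$ is a level below that orbit, the part of this half-cylinder in $\{r\le c\}$ has area at least $e^cT(\beta)$. This is a contradiction.
\end{proof}

\subsection{Transversality}

Call a solution \emph{stationary} if $\partial_su\equiv0$.

\begin{proposition}\label{prop:trans}
For generic data, homotopies and base points, the above moduli spaces are cut out transversely, together with their fiber products and point constraints. Punctures at $\gamma_1,\dots,\gamma_m$ lower the dimension by $\sum|\gamma_i|$ relative to the capped curve.
\end{proposition}

\begin{proof}
By equivariance, the equation at $(s,t)$ involves $J_{0,(-t)\cdot\eta(s)}$. If $\eta$ is nonconstant, the map $(s,t)\mapsto(-t)\cdot\eta(s)$ is injective. If $\eta$ is constant and $u$ is not stationary, the regular points of \cite{FHS} are open and dense.

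So for nonstationary $u$, the usual argument shows that the universal linearized operator is surjective, even with the asymptotic limits held fixed. It suffices to vary $J$ in any open set that $u$ meets. Every solution meets a neighborhood of its positive limit, where we are free to vary $J$. Sard-Smale now applies, as in \cite[\S3]{BO2}. In particular, it applies to punctured solutions which cover a trivial cylinder before the perturbation.

A generic homotopy with $H\prec H'$ has no stationary solutions. For an $s$-independent Hamiltonian, stationary solutions are regular: the linearized energy identity identifies the kernel with the tangent line to $x_\alpha$, and the index is $1$. The last assertion is additivity of the index.
\end{proof}

\subsection{Morse-Bott systems}

We orient the moduli spaces by capping operators \cite{BO2}, \cite[App.~A]{HN3}, with the fiber product convention of \cite{HN2}. The resulting local system on $x_\alpha$ is trivial exactly when $\alpha$ is good.

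\begin{proposition}\label{prop:mbs}
Suppose that $\lambda$ is hypertight or that $\fJ$ is unobstructed up to $L$. Then the spaces $\M$ form a Morse-Bott system, and the continuation spaces form morphisms. Different monotone homotopies give homotopic morphisms, and concatenation corresponds to composition up to homotopy.
\end{proposition}

\begin{proof}
The axioms of \cite{HN2} concern compactifications of constrained spaces of dimension at most $1$. Unpunctured limits are treated by ordinary Morse-Bott gluing.

By Propositions \ref{prop:compact} and \ref{prop:trans}, a space of dimension $0$ has no punctured limit. In dimension $1$, a punctured limit consists of a rigid configuration with one puncture, at an orbit $\gamma$ of degree $1$, and a cap. The cap is a regular somewhere injective plane. Each such pair can be glued in $d(\gamma)$ ways, and each gluing gives one end.

If $\gamma$ is bad, the signs of these gluings alternate \cite{BM}. If $\gamma$ is good, the signed number of ends at a fixed punctured configuration is $\pm d(\gamma)$ times the signed count of planes, which is zero. In both cases we can join these ends in oppositely oriented pairs with the same evaluations. Such additional interior points are allowed in the compactifications of \cite{HN2}, and by Proposition~\ref{prop:trans} they avoid the fiber products in the axioms.
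\end{proof}

\section{Equivariant contact homology}\label{sec:hom}

\subsection{The chain complex}

For a generic datum, let $CF(H)$ be the free $\Z$-module on the symbols $\check x_\alpha U^k$ and $\hat x_\alpha U^k$, $k\ge0$. Let $CF_N(H)$ be the part with $k\le N$. Define $\partial$ and the continuation maps by counting rigid cascades as in \cite{HN2}. These counts are finite by Propositions \ref{prop:compact} and \ref{prop:trans}, whether or not $\fJ$ is unobstructed.

The differential does not increase $T(\alpha)$, and the part preserving $T(\alpha)$ counts stationary solutions. These moduli spaces are the same as the spaces of trivial cylinders computed in \cite[\S5.2]{HN3}. Thus the only nonzero terms of that part are
\begin{equation}\label{eq:local}
\check x_\alpha U^k\mapsto\pm d(\alpha)\,\hat x_\alpha U^{k-1}\quad(\alpha\text{ good},\ k>0),
\qquad
\hat x_\alpha U^k\mapsto-2\,\check x_\alpha U^k\quad(\alpha\text{ bad}).
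\end{equation}
The rational homology of the associated graded complex therefore has a finite basis, consisting of the $\check x_\alpha U^0$ with $\alpha$ good.

\subsection{Confinement}

\begin{lemma}\label{lem:confine}
Fix $N$ and a generic datum or homotopy of data. There exists $R$ such that the cascades of expected dimension $0$ with $k\le N$ do not change when $J$ is replaced, outside $[-R,R]\times Y$, by any other equivariant $d\theta$-compatible family.
\end{lemma}

\begin{proof}
We show that these cascades lie in $(-R,R)\times Y$, whatever the replacement.

Let $c<R$ be a level above which the original datum is cylindrical and $dH=0$, chosen to be a regular value of $r\circ u$. The holomorphic curve $u|_{\{r\circ u\ge c\}}$ is compact, and $\theta$ has nonpositive integral over its boundary. By Stokes' theorem it is empty.

Suppose next that $R_\nu\to\infty$ and that there are such cascades reaching level $-R_\nu$. Their energies are bounded independently of the replacement, and so their Hofer energies in the neck $[-R_\nu,r_0]\times Y$ are bounded. Apply neck-stretching compactness \cite{CM} to the part above the neck. This uses only local compactness in the target \cite{Fish}, so the structure below the neck plays no role.

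As in Proposition~\ref{prop:compact}, the top level of the limit is a possibly broken cascade for the original $J$, with at least one interior puncture. The orbits at its punctures bound disks and satisfy \eqref{eq:bound}, so they have degree at least $1$. The limit thus lies in a space of negative dimension, contradicting Proposition~\ref{prop:trans}.
\end{proof}

Now let $e=(\lambda,\fJ)$ be an end with $\lambda$ weakly convex and unobstructed. If there are no orbits of degree $1$, then Proposition~\ref{prop:mbs} applies. It gives $\partial^2=0$, and shows that the continuation maps are chain maps, unique and compatible with composition up to homotopy.

These statements hold on $CF_N$ in general. Each concerns finitely many data and homotopies, for which we choose $R$ by Lemma~\ref{lem:confine}. Theorem~\ref{thm:exist}(b) provides an end $(\lambda',J')$, with $\lambda/2<\lambda'<2\lambda$, which is unobstructed up to an arbitrarily large $L$. Modify the data generically outside $[-R,R]\times Y$ so that they have this end. The new floor can be chosen in terms of $R$ alone, so we may take $L$ larger than the bound \eqref{eq:bound}. The counts are unchanged, and Proposition~\ref{prop:mbs} now applies.

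Write $HF_N(H;e)$ for the homology of $CF_N(H)$. Define
\[
HF(H;e)=\varinjlim_NHF_N(H;e),\qquad
CH_*^{S^1}(Y,\xi)=\varinjlim_{H\in\mathcal H}HF(H;e),
\]
and define $NCH_*(Y,\xi)=\varinjlim_HHF_0(H;e)$.

\subsection{Invariance}

The set $\mathcal H$ depends only on $\xi$. So the first assertion of Theorem~\ref{thm:inv} follows from the next proposition.

\begin{proposition}\label{prop:transfer}
For ends $e_0,e_1$ as above, there are canonical isomorphisms $HF_N(H;e_0)\simeq HF_N(H;e_1)$. They are transitive, and natural in $N$ and $H$.
\end{proposition}

\begin{proof}
Take a generic datum $(H,J)$ with end $e_0$, and take $R$ large. Choose a generic $J'$ with end $e_1$ which agrees with $J$ on $[-R,R]\times Y$. Curves that leave this region can be made regular by perturbing outside it. By Lemma~\ref{lem:confine}, $J$ and $J'$ define the same complex $CF_N(H)$.

Apply the lemma to the constant homotopy. For large $R$, it shows that two choices of $J'$, or of $R$, are related by a continuation map equal to the identity. Apply it next to a general homotopy with end $e_0$. It shows that the identification commutes with continuation maps, and in particular does not depend on $J$.

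Choices made for $N+1$ also serve for $N$. Finally, if $J''$ has end $e_2$ and agrees with $J'$ on a sufficiently large region, then it agrees with $J$ on $[-R,R]\times Y$. This gives transitivity.
\end{proof}

We now drop $e$ from the notation. If $\lambda'$ is only weakly convex up to $L$, the same argument shows that $HF(H)$ and the continuation maps can be computed with an end $(\lambda',J')$, as long as $L$ exceeds the bound \eqref{eq:bound}.

\section{The comparison map}\label{sec:comp}

In this section the end $(\lambda,\fJ)$ is of one of two types.
\begin{itemize}
\item[(I)] The form $\lambda$ is hypertight and $\fJ$ is generic. We let $C$ be the equivariant complex of \cite{HN3}.
\item[(II)] The family $\fJ$ is constant and $1$-regular up to $L$. We let $C$ be the part of $CC^\Z(\lambda)$ of period at most $L$, with the operator $\delta\kappa$.
\end{itemize}
In either case, $C^{<a}$ denotes the part generated by orbits of period less than $a$.

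\subsection{The chain map}

\begin{proposition}\label{prop:chain}
The spaces $\Phi$ define a map $\Phi_H:CF(H)\to C$ which intertwines $\partial$ with the operator on $C$. For a continuation map $c:CF(H)\to CF(H')$, the maps $\Phi_{H'}c$ and $\Phi_H$ are chain homotopic. The homotopy takes values in orbits satisfying \eqref{eq:bound}, where $r_0$ is a floor for the homotopy of data.
\end{proposition}

\begin{proof}
\emph{Signs.} Breaking at a Reeb orbit is linearly the same as for a cobordism \cite[\S A.5]{HN3}. It has sign $(-1)^d$, where $d$ is the dimension of the $\Phi$ factor. Breaking at a Hamiltonian circle is linearly the same as for $\M$. It has sign $(-1)^{d_+}$, where $d_+$ is the dimension of the upper factor. We multiply the orientation of $\Phi((x_\alpha,k),\cdot)$ by $(-1)^{\CZ(\alpha)}$. This changes the second sign to $+1$, and gives the signs required of a morphism in \cite{HN2}.

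\emph{Type (I).} There are no punctures. By Propositions \ref{prop:compact} and \ref{prop:trans} and gluing, the spaces $\Phi$ form a morphism to the Morse-Bott system of \cite{HN3}. We let $\Phi_H$ be the induced chain map.

\emph{Type (II).} Let $y$ be a generator and let $\beta$ be good. Define $\langle\Phi_Hy,\beta\rangle$ by counting rigid cascades from $y$ whose last piece lies in $\Phi(\cdot,(\beta,0))$, with no condition on $e_-$. This is the formula of \cite{HN2} for the coefficient of $\check\beta U^0$.

Consider a limit of such cascades in a space of dimension $D\le1$. It consists of a cascade ending at some $(\beta',j)$, with punctures $\gamma_i$, and a building $B$ from $\beta'$ to $\beta$. The cascade lies in a regular space, of dimension at most
\[
D-\ind(B)-2j-\sum|\gamma_i|.
\]
By $1$-regularity, $\ind(B)\ge0$, with equality only if $B$ is trivial. Hence the space is finite when $D=0$. When $D=1$ we have $j=0$, and the ends are of three kinds.
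\begin{itemize}
\item Ends where $B$ is trivial and there is no puncture. These are the ends treated in \cite{HN2}, and they contribute $\langle\Phi_H\partial y,\beta\rangle$.
\item Ends where $B$ is trivial and there is one puncture. These cancel as in Proposition~\ref{prop:mbs}.
\item Ends where a rigid unpunctured cascade is followed by a regular cylinder $w\in\M_1^{\fJ}(\beta',\beta)$.
\end{itemize}
In the third case the parametrizations of $w$ form a circle, on which $e_+$ is a covering of degree $d(\beta')/d(w)$. So there are that many gluings. By the computation in \cite[\S5.1]{HN3}, their signs alternate if $\beta'$ is bad, and all equal $\epsilon(w)$ if $\beta'$ is good. These ends contribute $\langle\delta\kappa\Phi_Hy,\beta\rangle$ to the other side of the chain map equation. Thus $\Phi_H\partial=\delta\kappa\Phi_H$.

\emph{The homotopy.} Consider solutions of the continuation equation with a negative Reeb end, divided only by $S^1$. In addition to the degenerations just described, these spaces have two kinds of end. The curve can move toward $s=-\infty$ and break into a continuation solution followed by a $\Phi$-solution for $H'$. Or it can move toward $s=+\infty$, until the region where the data differ from $(H,J)$ is mapped below the floor.

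Curves near the second kind of end are exactly the large translates of $\Phi$-solutions for $H$. With the same twist by $(-1)^{\CZ(\alpha)}$, these spaces give a homotopy between $\Phi_H$ and the composite morphism. In type (II), the dimension count above again shows that only buildings of index at most $1$ occur. The last assertion is \eqref{eq:bound}.
\end{proof}

\subsection{The leading term}

Now take $H=h(\rho_\lambda)$ of slope $a$. Then $X_H=\tau(r)R_\lambda$, where $\tau(r)=h'(e^r)\ge0$ and $R_\lambda$ is the Reeb vector field.

\begin{lemma}\label{lem:leading}
One can choose a generic $J$ such that:
\begin{itemize}
\item[(a)] The space $\Phi((x_\alpha,k),(\beta,j))$ is empty if $T(\beta)>T(\alpha)$.
\item[(b)] If $T(\beta)=T(\alpha)$, then $\Phi((x_\alpha,k),(\beta,k))$ is empty unless $\beta=\alpha$. In that case it is a circle on which $e_+$ and $e_-$ are diffeomorphisms.
\end{itemize}
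\end{lemma}

\begin{proof}
(a) Let $K$ be a compact interval whose interior contains the support of $\tau$. Choose a nondecreasing function $f:\R\to[1,1+\varepsilon]$ with $f'>0$ on $K$. Then $d(f\lambda)$ tames $\fJ$ on $K\times Y$. We take $J$ to be tamed by this form on $K\times Y$ and equal to $\fJ$ elsewhere.

Put $G(r)=\int_{-\infty}^rf'\tau\ge0$, so that $d(f\lambda)(\cdot,X_H)=dG$. By \eqref{eq:floer}, the function
\[
s\longmapsto\int u(s,\cdot)^*(f\lambda)-\int G(r(u(s,t)))\,dt
\]
is nondecreasing. Hence $T(\beta)\le(1+\varepsilon)T(\alpha)$. For small $\varepsilon$ this gives (a), since the periods are discrete.

(b) Here $\eta$ is constant, so only $J$ over $z_k$ matters. Suppose first that $J=\fJ$ there. The integrand $u^*d\lambda$ is nonnegative and has integral zero, so $u$ lies in a trivial cylinder and $\beta=\alpha$. Write $u=(p,\alpha(q))$, where $q(s,t+1)=q(s,t)+T$ and $T=T(\alpha)$. The equation becomes
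\[
p_s=q_t-\tau(p),\qquad q_s=-p_t.
\]
Since $\Delta p+\tau'(p)p_s=0$, the maximum principle keeps $p$ below the height of $x_\alpha$. In that range $\tau$ is nondecreasing.

There is an evident two-parameter family of solutions, with $q=Tt+\text{const}$ and with $p=p(s)$ the increasing solution of $p'=T-\tau(p)$, up to translation. Let $(P,Q)$ be the difference between an arbitrary solution and one of these. Then
\[
P_s=Q_t-bP,\qquad Q_s=-P_t
\]
for some function $b\ge0$. The mean of $Q$ is independent of $s$. So we can choose the two parameters to make $(P,Q)$ tend to zero at both ends. We have
\[
\frac d{ds}\int(P^2-Q^2)\,dt=-2\int bP^2\,dt,
\]
so $bP=0$. Then $P+iQ$ is holomorphic, and hence zero. Thus the moduli space is the asserted circle.

The same identity shows that the linearized operator tangent to the trivial cylinder has a two-dimensional kernel, and its index is $2$. On $\xi$ the operator is translation invariant with nondegenerate asymptotic operator, so it is invertible. The circle is therefore regular.

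Finally, let $J_\nu\to\fJ$ in $C^\infty$ over $z_k$. Any limit of $J_\nu$-solutions with $T(\beta)=T(\alpha)$ has zero $d\lambda$-energy. It has no punctures and no breaking, so it belongs to this circle. The implicit function theorem gives (b) for $J$ close to $\fJ$ over $z_k$. These closeness conditions concern disjoint fibers of $ES^1$, so they can be imposed for all $k$ on a generic family.
\end{proof}

\begin{proposition}\label{prop:iso}
For $J$ as in Lemma~\ref{lem:leading}, the map $\Phi_H$ takes $CF(H)$ onto $C^{<a}$. In type (I) it is an isomorphism of complexes. In type (II), $(\delta\kappa)^2=0$ on $C^{<a}$, and $\Phi_H$ induces an isomorphism on rational homology.
\end{proposition}

\begin{proof}
In type (I), order the generators first by period and then by $k$. By Lemma~\ref{lem:leading}, $\Phi_H$ is triangular with diagonal entries $\pm1$.

In type (II), $\Phi_H$ preserves the period filtration. For good $\alpha$, it sends $\check x_\alpha U^0$ to $\pm\alpha$ plus orbits of smaller period. So it is surjective, and the identity $(\delta\kappa)^2\Phi_H=\Phi_H\partial^2=0$ gives $(\delta\kappa)^2=0$. The operator $\delta\kappa$ strictly decreases the period. By \eqref{eq:local}, $\Phi_H$ is a rational quasi-isomorphism on each graded piece. The filtration is finite, so the result follows.
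\end{proof}

\subsection{Passing to the limit}\label{sec:limit}

Choose profiles $h_i$ with $\rho_0=2^{-i}$ and $\rho_1=2^{1-i}$, and with slopes satisfying $a_{i+1}\ge10a_i$. Take their linear parts long enough that $H_i=h_i(\rho_\lambda)$ belongs to $\mathcal H$ and $H_i\prec H_{i+1}$. This sequence is cofinal.

For $H_j$, and for a homotopy from $H_i$ to $H_j$, we can use the floor $e^{r_0}=2^{-j-1}$. The bound \eqref{eq:bound} is then less than $4a_j$ for $H_j$. For the homotopy it is less than $2^{j-i+2}a_i$, which is less than $a_j$. So whenever $L>4a_j$, Proposition~\ref{prop:chain} gives a commutative square
\begin{equation}\label{eq:square}
\begin{array}{ccc}
HF(H_i)&\longrightarrow&HF(H_j)\\
\downarrow&&\downarrow\\
H_*(C^{<a_i})&\longrightarrow&H_*(C^{<a_j}).
\end{array}
\end{equation}
The vertical maps are isomorphisms in type (I), and rational isomorphisms in type (II).

\begin{proof}[Proof of Theorem~\ref{thm:egh} and the rest of Theorem~\ref{thm:inv}]
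Take $L=\infty$ and pass to the direct limit in \eqref{eq:square}. By Proposition~\ref{prop:chain}, the resulting map is independent of the Floer data. Restricting to $k=0$ in type (I) gives the statement about $NCH_*$.
\end{proof}

\section{Existence of $1$-regular almost complex structures}\label{sec:exist}

In this section, a \emph{curve} is connected and has genus zero and one positive end. For generic $J$, every somewhere injective curve is regular, and has index at least $1$ unless it is a trivial cylinder \cite{Dr}, \cite[Lecture 8]{W1}.

\subsection{The constant term}\label{sec:pardon}

We use the following facts from \cite[Thm.~1.1 and \S\S1.7--1.8]{P}.

The contact dg-algebra $A(\lambda)$ is the free supercommutative $\Q$-algebra on the good orbits. Its virtual counts vanish unless the virtual dimension is zero, and they agree with the ordinary counts when the compactified moduli space is regular. The monomials of total period less than $a$ span a subcomplex $A^{<a}(\lambda)$.

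For two forms defining $\xi$, the symplectization induces a dg-algebra homomorphism $A(\lambda_0)\to A(\lambda_1)$. If $\lambda_0/a_0>\lambda_1/a_1$, it can be chosen to map $A^{<a_0}(\lambda_0)$ into $A^{<a_1}(\lambda_1)$. The induced maps on filtered homology are functorial, and are induced by inclusion when $\lambda_0=\lambda_1$.

\begin{lemma}\label{lem:constant}
Suppose that $\lambda$ is unobstructed and that $\lambda'$ is weakly convex up to $L$. Then, for any auxiliary data, the differential of $A(\lambda')$ has no constant term on generators of period at most $L$.
\end{lemma}

\begin{proof}
Let $\epsilon_0$ denote the constant term, and let $\varphi:A(\lambda')\to A(\lambda)$ be the homomorphism above. A constant term of $\varphi$ would count planes at an orbit of degree $0$. So $\epsilon_0\varphi=\epsilon_0$ on the algebra generated by the orbits of period at most $L$. For such an orbit $\gamma$, we get $\epsilon_0(d\gamma)=\epsilon_0(\varphi d\gamma)=\epsilon_0(d\varphi\gamma)=0$.
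\end{proof}

Consequently, once we know that the caps of index $1$ are regular somewhere injective planes, their signed counts vanish.

\subsection{Dimension three}

\begin{proof}[Proof of Theorem~\ref{thm:exist}(a)]
Let $J$ be generic. Let $u$ be a curve with $N\ge1$ negative ends which is not a trivial cylinder. If $N=1$, then $\ind(u)\ge1$ by \cite[Lem.~2.5]{HN1}.

Suppose that $N\ge2$ and that $N-1$ of the negative ends are capped. We claim that $\ind(u)$ plus the indices of these caps is at least $2$. Write $u$ as a degree $d$ cover, with $b$ branch points, of a somewhere injective curve $v$.
\begin{itemize}
\item If $v$ is a trivial cylinder over an elliptic orbit, then $\ind(u)\ge0$ by \cite[Lem.~2.1]{HN1}. Each cap has even positive index.
\item If $v$ is a trivial cylinder over a hyperbolic orbit, then $\ind(u)=N-1$. Each cap has index at least $1$.
\item If $v$ is a nontrivial cylinder, then $\ind(u)\ge N$ by \cite[Lem.~2.3]{HN1}.
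\item If $v$ has at least two negative ends, then $\ind(u)\ge2-d+2b$ by \cite[Lem.~2.2]{HN1}. Riemann-Hurwitz gives $N-1\ge d+b$, so $\ind(u)+N-1\ge2$.
\end{itemize}
This proves the claim.

In a building with one negative end, sum these estimates along the path from the positive end to the negative end. A nontrivial building has index at least $1$, with equality only for a single cylinder. That cylinder is regular by \cite[Lem.~4.2(a)]{HN1}.

The same estimates show that a cap whose top component has a negative end has index at least $2$. A $d$-fold cover of a plane has index at least $2d-1$, because the underlying orbit has rotation number at least $1$. So the caps of index $1$ are somewhere injective planes, and Lemma~\ref{lem:constant} finishes the proof.
\end{proof}

\subsection{A normal form for short orbits}

Fix $L$. Call a simple orbit of period $T\le L$ \emph{standard} if its linearized return map has simple eigenvalues and is a symplectic direct sum of
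\begin{itemize}
\item rotations through angles in $(2\pi(1-T/L),\,2\pi)$, and
\item at most one $2\times2$ block with positive real eigenvalues.
\end{itemize}
This is an open condition.

\begin{lemma}\label{lem:normal}
Let $\lambda$ be weakly convex, and suppose that $L$ is not a period. Arbitrarily $C^1$-close to $\lambda$ there is a nondegenerate form for $\xi$ which is weakly convex up to $L$, and whose simple orbits of period at most $L$ are all standard.
\end{lemma}

\begin{proof}
Let $\CZ_-$ denote the lower semicontinuous extension of the Conley-Zehnder index. It is additive under direct sums, and nondecreasing when the endpoint of a path moves along a positive path of symplectic matrices \cite{Long}.

\emph{Step 1.} Let $\gamma$ be a simple orbit of period $T\le L$ with return map $A_0$. We construct a path $A_\sigma$, $\sigma\in[0,1]$, such that no $A_\sigma$ has eigenvalue $1$, the matrix $A_1$ is standard, and $\CZ_-$ of the $k$th iterate is nondecreasing in $\sigma$ for $kT\le L$.

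First move $A_0$ slightly to make its eigenvalues simple. Write $D(\ell)=\operatorname{diag}(\ell,\ell^{-1})$ for $\ell>1$, and let $O(\phi)$ denote rotation through $\phi$. The matrix is now a sum of blocks $O(\phi)$, $\pm D(\ell)$ and $D(\ell)\otimes O(\phi)$.

Any two positive hyperbolic blocks can be deformed to $D(\ell)\otimes O(0)$. Any block $D(\ell)\otimes O(\phi)$ can be deformed to $D(\ell)\otimes O(\pi)$, which is a sum of two negative hyperbolic blocks. These deformations have no eigenvalues on the unit circle, so they do not change the indices. At most one positive hyperbolic block remains.

Finally, multiply each elliptic or negative hyperbolic block by $O(\phi)$, and increase $\phi$ from $0$ until just before the trace reaches $2$. This is a positive path, and so are its powers. It ends at a conjugate of a rotation through an angle just below $2\pi$. Choose these final angles to be distinct.

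\emph{Step 2.} We realize this path by a perturbation. Choose coordinates $(t,x)\in\R/T\Z\times\R^{2n-2}$ near $\gamma$ such that, along $\gamma$, the $x$-directions span $\xi$ and $d\lambda$ is standard. Choose loops $S_\sigma(t)$ of symmetric matrices such that $\dot x=J_0S_\sigma(t)x$ has monodromy $A_\sigma$, and is the linearized Reeb flow when $\sigma=0$.

Let $g:\R\to[0,1]$ be a cutoff function equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For small $\nu,\varrho>0$ put
\[
\sigma(x)=g\big(\nu\log(\varrho/|x|)\big),\qquad
F(t,x)=\tfrac12\big\langle(S_{\sigma(x)}(t)-S_0(t))x,\,x\big\rangle .
\]
The function $F$ is smooth and supported in $\{|x|\le\varrho\}$, and its $C^1$-norm is $O(\varrho)$.

The Reeb field of $\lambda/(1+F)$ is the contact vector field with Hamiltonian $1+F$. We have $|\nabla\sigma|=O(\nu/|x|)$ and $|\nabla^2\sigma|=O(\nu/|x|^2)$. Hence near $\gamma$ this vector field satisfies
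\[
\dot t=1+O(|x|),\qquad \dot x=J_0S_{\sigma(x)}(t)x+O(\nu+|x|)\,|x|,
\]
and its linearization on $\xi$ is $J_0S_{\sigma(x)}(t)+O(\nu+|x|)$.

In bounded time $\log|x|$ changes by a bounded amount, so $\sigma(x)$ changes by $O(\nu)$. The first return map is therefore
\[
x\longmapsto A_{\sigma(x)}x+O(\nu+|x|)\,|x|.
\]
For small $\nu$, it has no fixed point near $0$ other than $0$, and its derivative there is $A_1$. Also, along any orbit winding $k$ times near $\gamma$ with $kT\le L$, the linearized flow is uniformly close to the $k$th iterate of one of the linear flows. By Step 1 and semicontinuity, its index $\CZ_-$ is at least $\CZ(\gamma^k)$.

As $\varrho\to0$, the closed orbits of period at most $L$ approach those of $\lambda$. Those that approach an orbit other than a cover of $\gamma$ miss the support of $F$, and so are unchanged.

\emph{Step 3.} Apply Step 2 to all nonstandard simple orbits of period at most $L$. Then make the form nondegenerate by a $C^\infty$-small perturbation. Each orbit of period at most $L$ is homotopic to an old one and has index at least as large, so weak convexity up to $L$ is preserved.

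Every remaining nonstandard simple orbit of period at most $L$ winds at least twice around an orbit that was treated. The least period of such an orbit has thus increased by a factor of at least $3/2$. After a bounded number of repetitions, each arbitrarily $C^1$-small, none remain.
\end{proof}

\subsection{Multiple covers}

For the rest of this section, all simple orbits of period at most $L$ are standard, and all curves have action at most $L$.

For any orbit put $|\gamma|=\CZ(\gamma)+n-3$, using trivializations pulled back from the simple orbits. Set $c(\gamma)=1$ if the underlying simple orbit has a hyperbolic block, and $c(\gamma)=2$ otherwise. In the $k$th iterate, each rotation block contributes $k-1$ more than $k$ times its own index. There are $n-3+c(\gamma)$ such blocks, so
\begin{equation}\label{eq:iterate}
|\gamma^k|=k|\gamma|+c(\gamma)(k-1)\qquad\text{whenever }kT(\gamma)\le L.
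\end{equation}

\begin{lemma}\label{lem:index}
For generic $J$, every curve other than a trivial cylinder has index at least $1$. A cylinder of index $1$ covers a somewhere injective cylinder of index $1$. A plane of index $1$ is somewhere injective.
\end{lemma}

\begin{proof}
Let $u$ be a degree $d$ cover of a somewhere injective curve $v$. Suppose that $v$ has its positive end at $\alpha$ and its negative ends at orbits $\beta_i$, and that $u$ has $m_i$ ends over $\beta_i$. We have $\ind(v)=|\alpha|-\sum|\beta_i|+2c_1(v^*\xi)$, and similarly for $u$. By \eqref{eq:iterate},
\[
\ind(u)=d\ind(v)+c(\alpha)(d-1)-\sum_ic(\beta_i)(d-m_i).
\]
The positive end is totally ramified, so Riemann-Hurwitz gives $\sum_i(d-m_i)\le d-1$.

If $v$ is nontrivial, it follows that $\ind(u)\ge d\ind(v)-(d-1)\ge1$, and equality forces $\ind(v)=1$. If $v$ is a plane, the formula gives $\ind(u)\ge2d-1$. If $v$ is a trivial cylinder, it gives $\ind(u)=c(\alpha)(m_1-1)$, which is positive unless $u$ is a trivial cylinder.
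\end{proof}

\begin{lemma}\label{lem:cover}
Let $v$ be a regular somewhere injective cylinder of index $1$, and suppose that its $d$-fold cover has index $1$ and action at most $L$. Then an arbitrarily $C^\infty$-small perturbation of $J$ keeps $v$ holomorphic and makes this cover regular.
\end{lemma}

\begin{proof}
Let $D$ be the linearized operator at $v$. Its kernel, among sections which are asymptotically constant in the directions $\partial_r$ and $R_\lambda$, has dimension $3$.

First, $v$ is immersed. Otherwise, put $w=e^{2\pi(s+it)}$ and suppose that $dv=0$ at $w_0$. Applying $dv$ to the complex span of $w\partial_w$ and $(w-w_0)^{-1}w\partial_w$ would give a four-dimensional subspace of the kernel.

For $\chi\in S^1\setminus\{1\}$, let $D^\chi$ be the complexification of $D$, acting on $L^2_1$ sections that satisfy $\psi(s,t+1)=\chi\psi(s,t)$. The complexified operator of the cover is the direct sum of the complexification of $D$ and the operators $D^\chi$ with $\chi^d=1$ and $\chi\neq1$.

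Because the orbits are standard, their return maps have no eigenvalue on the arc $\{e^{i\phi}:2\pi/d\le\phi\le2\pi-2\pi/d\}$. So $D^\chi$ is Fredholm along this arc and has constant index. The indices at the nontrivial $d$th roots of unity add up to $1-1=0$. Hence each is zero.

It now suffices to lower $\dim\ker D^\chi$ by a small perturbation whenever it is positive. Let $\psi\ne0$ be in the kernel. Let $\zeta\neq0$ be a twisted section of the dual bundle which annihilates the image.

There is an open dense set $\Omega$ in the cylinder on which the projection of $v$ to $Y$ is an embedding, is transverse to $R_\lambda$, and avoids the closure of the rest of the projected curve \cite{Dr}, \cite[Lecture 8]{W1}. We may also assume that $Tv\not\subset\xi$ on $\Omega$, since $v^*\lambda$ cannot vanish on an open set where $v^*d\lambda>0$. Then $Tv\oplus\xi$ is the whole tangent space.

We have $D(dv(X))=dv(\bar\partial X)$, and $\bar\partial$ is invertible on $\chi$-twisted vector fields on the cylinder. So $\zeta$ annihilates $Tv$. By unique continuation, $\zeta|_\xi\neq0$ on an open dense subset of $\Omega$.

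We claim that $\psi$ does not lie in the complex span of $Tv$ and $\partial_r$ on any open subset of $\Omega$. If $\psi=dv(X)+f\partial_r$ on a disk, then
\[
0=D\psi=dv(\bar\partial X)+f_s\partial_r+f_tR_\lambda ,
\]
so $f$ is constant. Unique continuation for the normal operator shows that $\psi-f\partial_r$ is tangent to $v$ on the whole universal cover. The twisted periodicity then forces $f=0$. So $\psi=dv(X)$ with $\bar\partial X=0$, which gives $\psi=0$. This proves the claim.

We can therefore choose a point $z\in\Omega$ and:
\begin{itemize}
\item a real function $\ell$ near its image in $Y$, vanishing on the projected curve, with $d\ell(\psi(z))\ne0$;
\item a symmetric $J$-antilinear endomorphism $B$ of $\xi$ with $\langle\zeta,B\pi_\xi\partial_tv\rangle\ne0$ at $z$.
\end{itemize}
The second choice is possible because $B\pi_\xi\partial_tv$ can be any vector in $\xi$.

Let $b\geq0$ be a narrow bump function at the image of $z$. Deform $J|_\xi$ in the direction $b\ell B$, keeping it fixed where $b\ell=0$. Then $v$ remains holomorphic. The derivative $\dot D$ of the operator satisfies
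\[
\int\langle\zeta,\dot D\psi\rangle=\int b\;d\ell(\psi)\,\langle\zeta,B\pi_\xi\partial_tv\rangle\ne0.
\]
So $\dot D$ induces a nonzero map from the kernel to the cokernel, and the dimension of the kernel drops for small nonzero deformations. Finitely many repetitions finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}(b)]
Take $\lambda'$ from Lemma~\ref{lem:normal}. Its Reeb field is $C^0$-close to that of $\lambda$, which gives the assertion about periods.

Let $\mathcal U$ be the set of $J$ for which every nontrivial curve has index at least $1$. It is dense by Lemma~\ref{lem:index}, and open by SFT compactness. For $J\in\mathcal U$, a nontrivial building of index at most $1$ has just one nontrivial component. In particular, the index $1$ cylinders form a compact set modulo translation.

Let $\mathcal U_T\subset\mathcal U$ be the open subset where all index $1$ cylinders of action at most $T$ are regular. We show that $\mathcal U_T$ is dense, by induction over the finitely many periods $T\le L$.

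Start with a $J$ for which the index $1$ cylinders of smaller action are regular. There are finitely many of them, they persist under small perturbations, and no new ones appear. Apply Lemma~\ref{lem:cover} to each somewhere injective one that has a cover of index $1$ and action $T$. Then perturb $J$ generically. By Lemma~\ref{lem:index}, every index $1$ cylinder of action $T$ is now either somewhere injective or one of these covers. So it is regular.

Thus a generic $J$ lies in $\mathcal U_L$. By Lemma~\ref{lem:index}, its caps of index $1$ are regular somewhere injective planes. Their signed counts vanish by Lemma~\ref{lem:constant}.
\end{proof}

\section{Comparison with virtual cylindrical contact homology}\label{sec:virtual}

Let $P^{<a}(\lambda)$ denote the homology of the linear part of $A^{<a}(\lambda)$. For a form $\lambda'$ as in Theorem~\ref{thm:exist}(b), this is defined for $a\le L$ by Lemma~\ref{lem:constant}. Let $\Sigma$ be the closed discrete set of finite sums of periods of $\lambda$.

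\begin{lemma}\label{lem:whitehead}
Let $a<a'<L$ lie outside $\Sigma$. If $\varepsilon$ is small and $\lambda'$ is as in Theorem~\ref{thm:exist}(b), then the maps $P^{<a}\to P^{<a'}$ for $\lambda$ and for $\lambda'$ have the same rank.
\end{lemma}

\begin{proof}
Take $\varepsilon$ so small that any two distinct elements of $(\Sigma\cap(0,2L])\cup\{a,a',L\}$ have ratio greater than $e^{10\varepsilon}$. Give an orbit of $\lambda$ the \emph{weight} equal to its period. Give an orbit of $\lambda'$ of period at most $L$ the weight equal to the nearby period of $\lambda$.

For $w\in\Sigma$ with $w<L$, let $F_w$ be the span of the monomials of total weight at most $w$. For both forms, $F_w=A^{<b}$ for every $b\in(e^\varepsilon w,e^{9\varepsilon}w)$. By \S\ref{sec:pardon}, the homomorphism $\varphi:A(\lambda')\to A(\lambda)$ preserves each $F_w$. It is a quasi-isomorphism on $F_w$, because its compositions with the reverse map induce the identity on homology. Hence it is a quasi-isomorphism on each graded piece $\operatorname{gr}_wA$.

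Neither the differentials nor $\varphi$ have constant terms, so they preserve the filtration by word length. Let $V=\bigoplus_w V_w$ be the linear part, with the weight-preserving part of its differential. The word length quotients of $\operatorname{gr}_wA$ are the weight $w$ parts of $\operatorname{Sym}^kV$.

We show by induction on $w$ that $\varphi$ is a quasi-isomorphism on $V_w$. For $k\ge2$, the weight $w$ part of $\operatorname{Sym}^kV$ involves only $V_{w'}$ with $w'<w$. By induction and the K\"unneth formula over $\Q$, $\varphi$ is a quasi-isomorphism on these quotients. It is then a quasi-isomorphism on the subcomplex of words of length at least $2$, and the five lemma gives the result for $V_w$.

Applying the five lemma along the weight filtration, we see that the linear part of $\varphi$ induces isomorphisms on $P^{<a}$ and $P^{<a'}$. These commute with inclusion.
\end{proof}

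\begin{proof}[Proof of Theorem~\ref{thm:virtual}]
Choose $h_i$ and $H_i$ as in \S\ref{sec:limit}, with $a_i\notin\Sigma$. Work in a fixed grading and free homotopy class. For $i<j$, put
\[
v(i,j)=\operatorname{rank}\big(HF(H_i)\otimes\Q\to HF(H_j)\otimes\Q\big),\qquad
p(i,j)=\operatorname{rank}\big(P^{<a_i}(\lambda)\to P^{<a_j}(\lambda)\big).
\]
All these vector spaces are finite dimensional, by \eqref{eq:local} in the first case. The dimensions of the two direct limits are therefore
\[
\sup_i\inf_jv(i,j)\qquad\text{and}\qquad\sup_i\inf_jp(i,j).
\]

Fix $i\ge2$ and $j\ge i+3$, and choose $L>4a_j$ outside $\Sigma$. Take $\lambda'$ and a generic $J'$ from Theorem~\ref{thm:exist}(b), and put $H'_l=h_l(\rho_{\lambda'})$. For small $\varepsilon$, the Hamiltonians $H'_i$ and $H'_j$ belong to $\mathcal H$, and
\[
H_{i-1}\prec H'_i\prec H_{i+1}\prec H_{j-1}\prec H'_j\prec H_{j+1}.
\]

By the remark after Proposition~\ref{prop:transfer}, we can compute the map $HF(H'_i)\to HF(H'_j)$ using the end $(\lambda',J')$. By \eqref{eq:square}, its rational rank equals the rank of the corresponding inclusion map for $\delta\kappa$.

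Since $J'$ is $1$-regular up to $L$, the compactified spaces of index $1$ cylinders of action at most $L$ are regular. So the linear part of Pardon's differential equals $\delta\kappa$ in this range, up to conventions for signs and multiplicities which do not affect ranks. By Lemma~\ref{lem:whitehead}, the rank is therefore $p(i,j)$.

The displayed chain of Hamiltonians now gives
\[
v(i-1,j+1)\le p(i,j)\le v(i+1,j-1).
\]
Taking $\sup_i\inf_j$ shows that $CH_*^{S^1}(Y,\xi)\otimes\Q$ and $CH_*^{\rm cyl}(Y,\lambda)$ have the same, at most countable, dimension in each grading and homotopy class. Hence they are isomorphic.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BH} E.~Bao and K.~Honda, \emph{Definition of cylindrical contact homology in dimension three}, J. Topol. 11 (2018).
\bibitem{BEHWZ} F.~Bourgeois, Y.~Eliashberg, H.~Hofer, K.~Wysocki and E.~Zehnder, \emph{Compactness results in symplectic field theory}, Geom. Topol. 7 (2003).
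\bibitem{BM} F.~Bourgeois and K.~Mohnke, \emph{Coherent orientations in symplectic field theory}, Math. Z. 248 (2004).
\bibitem{BO1} F.~Bourgeois and A.~Oancea, \emph{An exact sequence for contact- and symplectic homology}, Invent. Math. 175 (2009).
\bibitem{BO2} F.~Bourgeois and A.~Oancea, \emph{Symplectic homology, autonomous Hamiltonians, and Morse-Bott moduli spaces}, Duke Math. J. 146 (2009).
\bibitem{BO3} F.~Bourgeois and A.~Oancea, \emph{$S^1$-equivariant symplectic homology and linearized contact homology}, Int. Math. Res. Not. (2017).
\bibitem{Chaidez} J.~Chaidez, \emph{Contact homology and linearization without dga homotopies}, arXiv:2412.20676.
\bibitem{Chanda} S.~Chanda, \emph{Classical cylindrical contact homology is not invariant over $\Z$}, arXiv:2610.11189.
\bibitem{CM} K.~Cieliebak and K.~Mohnke, \emph{Compactness for punctured holomorphic curves}, J. Symplectic Geom. 3 (2005).
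\bibitem{CO} K.~Cieliebak and A.~Oancea, \emph{Symplectic homology and the Eilenberg-Steenrod axioms}, Algebr. Geom. Topol. 18 (2018).
\bibitem{Dr} D.~Dragnev, \emph{Fredholm theory and transversality for noncompact pseudoholomorphic maps in symplectizations}, Comm. Pure Appl. Math. 57 (2004).
\bibitem{EGH} Y.~Eliashberg, A.~Givental and H.~Hofer, \emph{Introduction to symplectic field theory}, Geom. Funct. Anal., Special Volume (2000).
\bibitem{Fish} J.~Fish, \emph{Target-local Gromov compactness}, Geom. Topol. 15 (2011).
\bibitem{FHS} A.~Floer, H.~Hofer and D.~Salamon, \emph{Transversality in elliptic Morse theory for the symplectic action}, Duke Math. J. 80 (1995).
\bibitem{GW} C.~Gerig and C.~Wendl, \emph{Generic transversality for unbranched covers of closed pseudoholomorphic curves}, Comm. Pure Appl. Math. 70 (2017).
\bibitem{HN1} M.~Hutchings and J.~Nelson, \emph{Cylindrical contact homology for dynamically convex contact forms in three dimensions}, J. Symplectic Geom. 14 (2016).
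\bibitem{HN2} M.~Hutchings and J.~Nelson, \emph{Axiomatic $S^1$ Morse-Bott theory}, Algebr. Geom. Topol. 20 (2020).
\bibitem{HN3} M.~Hutchings and J.~Nelson, \emph{$S^1$-equivariant contact homology for hypertight contact forms}, J. Topol. 15 (2022), arXiv:1906.03457.
\bibitem{Long} Y.~Long, \emph{Index theory for symplectic paths with applications}, Birkh\"auser, 2002.
\bibitem{OS} A.~K.~de Oliveira and P.~A.~S.~Salom\~ao, \emph{Cylindrical contact homology for weakly convex contact forms in dimension three}, arXiv:2603.29352.
\bibitem{P} J.~Pardon, \emph{Contact homology and virtual fundamental cycles}, J. Amer. Math. Soc. 32 (2019).
\bibitem{W1} C.~Wendl, \emph{Lectures on symplectic field theory}, arXiv:1612.01009.
\bibitem{W2} C.~Wendl, \emph{Transversality and super-rigidity for multiply covered holomorphic curves}, Ann. of Math. 198 (2023).
\end{thebibliography}

\end{document}
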